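\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\renewcommand{\Im}{\operatorname{Im}}

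\begin{document}

\title{Generic growth of weighted Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic defocusing nonlinear Schr\"odinger equation on the three dimensional torus, with or without a smooth potential. Given $s>1$, we construct a weighted Sobolev space between $H^s$ and the energy space $H^1$ which is preserved by the flow and in which a Baire generic solution is unbounded. This space contains a function $\varphi$ such that the orbit of $f+\varphi$ is unbounded for every $f\in H^s$, however large. We deduce that a generic solution of finite energy amplifies its truncated $H^s$-norms by arbitrarily large factors, for all $s>1$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=Vu+|u|^2u,\qquad u(0)=u_0,
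\end{equation}
on $\TT^3=\RR^3/(2\pi\ZZ)^3$, where $V$ is a fixed smooth real function. The main case is $V=0$. We use the normalized measure on $\TT^3$ and write $u=\sum_n\wh u(n)e^{in\cdot x}$ and $\br n=(1+|n|^2)^{1/2}$. The mass and the energy,
\[
\cM=\int_{\TT^3}|u|^2,\qquad E=\int_{\TT^3}\Big(\frac12|\nabla u|^2+\frac12V|u|^2+\frac14|u|^4\Big),
\]
are conserved. The equation is globally well posed in $H^1$ (see \cite{B93} and Lemma \ref{lem:apriori}), and every orbit is bounded in $H^1$. A transfer of energy to high modes is detected by the stronger norms
\[
\|u\|_{H^w}=\Big(\sum_{n\in\ZZ^3}w(n)^2|\wh u(n)|^2\Big)^{1/2},\qquad w(n)/\br n\to\infty .
\]
The weight $w(n)=\br n^s$ gives $H^s$.

Bourgain \cite{B00} asked whether the $H^s$-norm, $s>1$, of a solution on a torus can be unbounded. For $V=0$ on $\TT^2$, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} found small solutions which become arbitrarily large. Guardia and Kaloshin \cite{GK} obtained growth by any given factor in a time polynomial in that factor. Large finite growth was later found near plane waves \cite{H} and near finite gap tori \cite{GHHMP}. Bambusi, Guardia and Langella \cite{BGL} obtained it in the presence of a smooth potential. On $\RR\times\TT^2$, unbounded orbits were constructed in \cite{HPTV}. Very recently Chen \cite{C1} answered Bourgain's question on $\TT^2$ for $V=0$ and every $s>1$, and announced in \cite{C2} smooth solutions with the optimal growth exponent. His solutions are built around solutions of the integrable one dimensional equation.

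These works follow specially prepared orbits, whose low modes can be described during the whole evolution. Weak turbulence is expected to be typical, and the following question is already raised in \cite{CKSTT}.

\medskip
\emph{Is unbounded growth generic?}
\medskip

Hani \cite{H} observed that, by Baire's theorem, it is enough to produce large growth near a dense set of data. This requires a mechanism which works on top of an \emph{arbitrary} solution, which may be large and chaotic. Generic growth is known for the integrable Szeg\H{o} equation \cite{GG}. We know of no published result of this kind for \eqref{NLS}, in any norm stronger than the energy norm.

Our main result gives a positive answer in a weighted space, which can be placed between $H^1$ and any $H^s$ with $s>1$.

\begin{theorem}\label{thm:main}
Let $s>1$ and $0<a<1$. There exist a weight $w$, increasing in $|n|$ and satisfying
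\[
\br n\log^a(2+|n|)\les w(n)\les\br n^s,
\]
and a function $\varphi\in H^w$ with the following properties.
\begin{enumerate}
\item[(i)] If $u_0\in H^w$, the solution of \eqref{NLS} belongs to $C(\RR;H^w)$.
\item[(ii)] For every $f\in H^s$ and every $\la\in\CC\setminus\{0\}$, the solution with $u_0=f+\la\varphi$ satisfies
\begin{equation}\label{unb}
\limsup_{t\to+\infty}\|u(t)\|_{H^w}=\infty .
\end{equation}
\item[(iii)] The data satisfying \eqref{unb} form a dense $G_\de$ subset of $H^w$. This set has full measure for some centered Gaussian measure whose support is $H^w$.
\end{enumerate}
\end{theorem}

The second result involves no choice of weight. For $R\ge1$ define the \emph{truncated $H^s$-norm}
\[
\|u\|_{s,R}=\Big(\sum_{n\in\ZZ^3}\min(\br n,R)^{2s}|\wh u(n)|^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:energy}
There is a dense $G_\de$ subset of $H^1(\TT^3)$ such that every solution of \eqref{NLS} starting in it satisfies
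\begin{equation}\label{ampl}
\sup_{t\ge0}\ \sup_{R\ge1}\ \frac{\|u(t)\|_{s,R}}{\|u_0\|_{s,R}}=\infty\qquad\text{for all }s>1 .
\end{equation}
\end{theorem}

\begin{remark}
For a nonzero $u_0\in H^s$, the supremum in \eqref{ampl} is infinite exactly when the orbit is unbounded in $H^s$. Thus \eqref{ampl} extends Bourgain's notion of growth to all data of finite energy. For $0\le s\le1$ the supremum is finite by the conservation laws.
\end{remark}

\begin{remark}
We do not prove that generic orbits in the standard space $H^s$, $s>1$, are unbounded, and that question remains open. Our weight grows like $|n|^s$ on some ranges of frequencies and is essentially constant on others. The proof needs both kinds of ranges. The function $\varphi$ is not smooth, we obtain no rate of growth, and the proof uses that the dimension is three.
\end{remark}

\section{Main ideas and structure of the proof}

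\subsection{Features of the construction}

This subsection is heuristic.

\begin{itemize}
\item (\emph{Concentrated packets}) We add to an arbitrary datum a packet of small energy $\eta^2$, spread over about $N^3$ modes of size $N\gg1$. It refocuses periodically in time, and in dimension three it evolves on the time scale $N/\eta^2$. The finite sets of modes of \cite{CKSTT,GK} would need time $N^2/\eta^2$, during which the low modes destroy the resonances.

\item (\emph{Two species}) The packet follows the continuous resonant equation of \cite{FGH,BGHS}. We place it on two residue classes modulo a large prime. This gives two equations, with separately conserved masses and a coupling as weak as we wish.

\item (\emph{The toy model}) Each species stays close to a Gaussian, and Gaussians are parametrized by the hyperbolic plane. The two points rotate around their barycenter. After half a turn, the light species carries a fixed part of the energy at an arbitrarily high frequency.

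\item (\emph{Unknown low modes}) We never predict the low modes. We suppose that the orbit is bounded in $H^w$. The plateaus of $w$ then provide a gap between the low modes and the packet, and we show that this information alone is enough to follow the packet.
\end{itemize}

\subsection{Outline and ingredients of the proof}

Section \ref{sec:key} states two key theorems and deduces Theorems \ref{thm:main} and \ref{thm:energy} from them. Theorem \ref{thm:model}, on the resonant model, is proved in Section \ref{sec:model}. The Approximation Theorem \ref{thm:approx} is proved in Sections \ref{sec:approx} and \ref{sec:errors}. Two lattice point estimates are left to Appendix \ref{app:lattice}.

Several tools are borrowed. The category argument is Hani's \cite{H}. The symmetries of the planar resonant equation and its Hermite expansion come from \cite{FGH,GHT}. Growth of norms was obtained from coupled resonant equations in \cite{ST}, and from pseudo-conformal modulations in \cite{FR}. Lemma \ref{lem:two} follows the modulation method for solitons \cite{W}. Lemma \ref{lem:rect} is an elementary variant, with congruences, of the asymptotics in \cite{BGHS}. Discarding the modes which resonate with a potential is classical in Bloch theory \cite{FKT}, and is also used in \cite{BGL}. The flux estimate of Section \ref{sec:flux} is in the spirit of the $I$-method \cite{Imethod}. The proof of Lemma \ref{lem:count} uses C\'ordoba's $L^2$ argument for overlapping slabs.

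We write $X\lea Y$ if $X\le C_\eps N^\eps Y$ for every $\eps>0$. We denote sharp Fourier projections by $P_{\le K}$, $P_{>K}$, $P_G$, and put $\br{f,g}=\int f\ol g$.

\section{The two key theorems}\label{sec:key}

For functions on $\RR^2$ or $\RR^3$ let
\[
\cT(f_1,f_2,f_3)=\int_\RR e^{-it\Delta}\big(e^{it\Delta}f_1\,\ol{e^{it\Delta}f_2}\,e^{it\Delta}f_3\big)\,dt,\qquad \cT(f)=\cT(f,f,f).
\]
On $\RR^3$ its Fourier transform is
\[
c_0\int\wh f_1(\xi+k)\,\ol{\wh f_2(\xi+k+l)}\,\wh f_3(\xi+l)\,d\nu(k,l).
\]
Here $c_0>0$, and $\nu$ is the Dirac measure of $k\cdot l=0$, that is, $\int F\,d\nu=\int_{\RR^3}|k|^{-1}\int_{k^\perp}F\,dl\,dk$. It is symmetric in $k$ and $l$.

\begin{lemma}\label{lem:rect}
Let $p$ be a prime, $e_1=(1,0,0)$ and $c\in\{0,\pm e_1\}$. Let $F$ be a function on $\RR^6$ with $\|F\|_{C^1}\les1$, supported in a ball of radius $\lea1$ about the origin. Then
\[
\Big|\sum_{\substack{k\in p\ZZ^3,\ l\in c+p\ZZ^3\\ k\cdot l=0}}F\Big(\frac kN,\frac lN\Big)-c_p\,\theta_c\,N^4\int F\,d\nu\Big|\lea N^{15/4},
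\]
where $c_p>0$ depends only on $p$, $\theta_0=1$ and $\theta_{\pm e_1}=(p^2-1)/(p^3-1)$.
\end{lemma}

The proof is in Appendix \ref{app:lattice}. To a pair $g=(A,B)$ of Schwartz functions on $\RR^3$ and an integer $N$ we associate the \emph{packet}
\[
\Phi_Ng=\sqrt{c_0/c_p}\;N^{-5/2}\Big(\sum_{n\in p\ZZ^3}\wh A(n/N)e^{in\cdot x}+\sum_{n\in e_1+p\ZZ^3}\wh B(n/N)e^{in\cdot x}\Big).
\]
Three modes $n+k$, $n+k+l$, $n+l$ of a packet act resonantly on $n$ when $k\cdot l=0$. This excludes $k\equiv l\equiv\pm e_1\pmod p$. The remaining cases are covered by Lemma \ref{lem:rect}, possibly after exchanging $k$ and $l$. They lead to the \emph{resonant model}
\begin{equation}\label{model}
\begin{aligned}
i\partial_\tau A&=\cT(A)+\beta\,\cT(B,B,A),\\
i\partial_\tau B&=\cT(B)+\beta\,\cT(A,A,B),
\end{aligned}
\qquad\qquad \beta=2\,\frac{p^2-1}{p^3-1}.
\end{equation}
If $g(\tau)$ is a solution, so is $\eta g(\eta^2\tau)$ for $\eta>0$.

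\begin{theorem}\label{thm:model}
Let $s>1$. There is $c>0$ such that for every $\La\ge2$ there are a prime $p$, a time $\tau_*>0$ and a solution $(A,B)\in C^\infty([0,\tau_*];\mathcal S(\RR^3)^2)$ of \eqref{model} with
\[
\|A(0)\|_{H^s}+\|B(0)\|_{H^s}\le1,\qquad \|\wh B(\tau_*)\|_{L^2(|\xi|>\La)}\ge c/\La .
\]
\end{theorem}

\begin{theorem}[Approximation Theorem]\label{thm:approx}
Let $s>1$. There is $c>0$ with the following property. Given $0<a<1$, $M\ge1$ and a Schwartz solution $g$ of \eqref{model} on $[0,\tau_*]$, there is $N_*$ such that the following holds for integers $N\ge N_*$, for $(\log N)^{-a}\le\eta\le1$ and for $T=\tau_*N/\eta^2$. Let $u$ be a solution of \eqref{NLS} such that
\begin{gather}
u(0)=f+\eta\,\Phi_Ng(0)+f',\qquad \|f\|_{H^s}\le M,\quad\|f'\|_{L^2}\le N^{-2},\label{data}\\
\|u(t)\|_{H^1}+\|u(t)\|_{s,N^{1/s}}\le M\qquad\text{for }0\le t\le T.\label{hyp}
\end{gather}
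Then, with $\vartheta=2\cM+\wh V(0)$,
\[
\big\|P_{>N}\big(e^{i\vartheta T}u(T)-\eta\,e^{iT\Delta}\Phi_Ng(\tau_*)\big)\big\|_{L^2}\le N^{-1-c}.
\]
\end{theorem}

Observe that $N_*$ depends on $f$ only through $M$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $s>1$, Theorem \ref{thm:model} gives arbitrarily large growth in $H^s$. By the scaling of \eqref{model} and the convergence of Riemann sums, for each $j\ge1$ we get a prime $p_j$, a solution $g_j$ on $[0,\tau_j]$ and a number $\La_j\ge2$ such that, for all large $N$,
\begin{equation}\label{gj}
\big\|\br{n/N}^s\,\wh{\Phi_Ng_j(0)}\big\|_{\ell^2}\le\frac{2^{-j}}N,\qquad
\La_j^s\,\big\|P_{>\La_jN}\Phi_Ng_j(\tau_j)\big\|_{L^2}\ge\frac{2^j}N .
\end{equation}
We choose integers $N_j$ inductively, and set
\[
\ell_j=(\log N_j)^a,\qquad \varphi_j=\ell_j^{-1}\Phi_{N_j}g_j(0),\qquad \sigma_1=1,\qquad\sigma_{j+1}=\ell_jN_j^{1-s}.
\]
The number $M_j=j\big(\sigma_j^{-1}+\sum_{i<j}\|\varphi_i\|_{H^s}\big)$ is known before $N_j$ is chosen. Take $N_j$ so large that \eqref{gj} holds, and that Theorem \ref{thm:approx} applies to $g_j$ with $M=M_j$ and with $(1+a)/2$ in place of $a$. With $c$ from that theorem, we also require
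\begin{equation}\label{Nj}
\sigma_{j+1}\le\sigma_j/2,\qquad \La_j^s\ell_jN_j^{-c}\le1,\qquad N_j\ge\La_{j-1}^sN_{j-1}^3\quad(j\ge2).
\end{equation}
Define
\[
w(n)^2=\sum_{j\ge1}\min\big(\sigma_j\br n^s,\ \ell_jN_j\big)^2,\qquad \varphi=\sum_{j\ge1}\varphi_j .
\]
Clearly $w\les\br n^s$. For $N_j\le\br n\le N_{j+1}$, the term of index $j+1$ gives $w\gtrsim\br n\log^a\br n$. Splitting the sum after the index $j$ gives $w\les\ell_jN_j\br{n/N_j}^s$. Hence $\|\varphi_j\|_{H^w}\les2^{-j}$ and $\varphi\in H^w$. With $R_j=(\ell_jN_j/\sigma_j)^{1/s}$ we have
\begin{equation}\label{superp}
\|u\|_{H^w}^2=\sum_j\sigma_j^2\,\|u\|_{s,R_j}^2 .
\end{equation}
By Lemma \ref{lem:apriori} below, $\|u(t)\|_{s,R}\le e^{C(1+|t|)}\|u_0\|_{s,R}$ uniformly in $R$. Statement (i) follows by dominated convergence.

To prove (ii), multiply the solution by a constant phase so that $\la>0$. Suppose that $\|u(t)\|_{H^w}\le C_0$ for all $t\ge0$. Since $w\ge\sigma_j\min(\br n^s,N_j)$, we get $\|u(t)\|_{s,N_j^{1/s}}\le C_0/\sigma_j$. So \eqref{hyp} holds with $N=N_j$ and $M=M_j$ when $j$ is large. For large $j$ the splitting
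\[
u_0=\Big(f+\la\sum_{i<j}\varphi_i\Big)+\la\varphi_j+\la\sum_{i>j}\varphi_i
\]
satisfies \eqref{data}, and $\eta=\la/\ell_j$ is in the allowed range. By \eqref{Nj}, the term of index $j+1$ gives $w(n)\ge\La_j^s\ell_jN_j$ for $|n|>\La_jN_j$. At the time $T_j=\tau_jN_j/\eta^2$, Theorem \ref{thm:approx} and \eqref{gj} now yield
\[
\|u(T_j)\|_{H^w}\ge\La_j^s\ell_jN_j\,\|P_{>\La_jN_j}u(T_j)\|_{L^2}\ge\la2^j-1 .
\]
This is a contradiction for large $j$, and (ii) follows.

The flow is continuous in $H^1$, so $u_0\mapsto\|u(t)\|_{H^w}$ is lower semicontinuous. Therefore each set $\{u_0\in H^w:\sup_{t\ge0}\|u(t)\|_{H^w}>k\}$ is open. It is dense because it contains $\varphi+H^s$. Finally, let $f$ be a centered Gaussian vector with full support in $H^s$, and let $\la$ be an independent standard Gaussian. The law of $f+\la\varphi$ is the measure in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
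Fix $s>1$. The nonzero data for which the supremum in \eqref{ampl} is infinite form a $G_\de$ subset of $H^1$. By \eqref{superp} and Theorem \ref{thm:main} it contains the dense set $\varphi+H^s$. Intersect these sets over $s=1+1/k$, $k\ge1$. For $1<s'<s$ we have
\[
\|u\|_{s',R}^2\sim\sum_{1\le 2^j\le R}2^{2j(s'-s)}\|u\|_{s,2^j}^2 ,
\]
so an infinite supremum for $s'$ forces an infinite supremum for $s$.
\end{proof}

\section{The resonant model: proof of Theorem \ref{thm:model}}\label{sec:model}

\subsection{The toy model: two Gaussians in the plane}

We first study \eqref{model} for radial functions on $\RR^2$, with $\beta>0$ as a free parameter. By the $L^4$ Strichartz estimate, $\cT$ is a bounded trilinear map on $L^2(\RR^2)$. The system conserves $\|A\|_{L^2}$, $\|B\|_{L^2}$ and
\begin{equation}\label{ham}
\br{\cT(A),A}+\br{\cT(B),B}+2\beta\br{\cT(B,B,A),A},
\end{equation}
so its $L^2$ solutions are global. The map $\cT$ commutes with constant phases, with unitary dilations and with the flow of the harmonic oscillator $-\Delta+|x|^2$ (see \cite{FGH,GHT}).

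Let $h_j=\pi^{-1/2}L_j(|x|^2)e^{-|x|^2/2}$, $j\ge0$, be the radial eigenfunctions of the oscillator, where $L_j$ is the Laguerre polynomial. By the last symmetry, $\cT(h_i,h_j,h_k)$ is a multiple of $h_{i-j+k}$, and it vanishes if $i-j+k<0$. For $|q|<1$ consider the normalized Gaussian
\[
\Gamma_q=\sqrt{1-|q|^2}\,\sum_{j\ge0}q^jh_j=\frac{\sqrt{1-|q|^2}}{\sqrt\pi\,(1-q)}\exp\Big(-\frac{1+q}{1-q}\,\frac{|x|^2}2\Big).
\]
Up to phases, the symmetries act on this family through the group of M\"obius maps of the disc.

Put $H(q_1,q_2)=\br{\cT(\Gamma_{q_2},\Gamma_{q_2},\Gamma_{q_1}),\Gamma_{q_1}}$. For $0\le r<1$ and $\la^2=(1+r)/(1-r)$, a Gaussian integral gives
\[
H(0,r)=\iint|e^{it\Delta}h_0|^2|e^{it\Delta}\Gamma_r|^2=\int_\RR\frac{dt}{\pi(1+\la^{-2}+4(1+\la^2)t^2)}=\frac{\sqrt{1-r^2}}4 .
\]
By M\"obius invariance,
\[
H(q_1,q_2)=\frac{\sqrt{(1-|q_1|^2)(1-|q_2|^2)}}{4\,|1-\ol q_1q_2|}.
\]
Write $\cT(h_0,h_0,h_j)=\omega_jh_j$. The formula for $H(0,r)$ says that $\sum\omega_jr^{2j}=\frac14(1-r^2)^{-1/2}$. Thus
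\begin{equation}\label{omega}
\omega_0=\tfrac14,\qquad\omega_1=\tfrac18,\qquad0<\omega_j\le\tfrac3{32}\quad(j\ge2).
\end{equation}

Given $\La\ge2$, set
\[
r_1=\frac35,\qquad r_2=\frac{\La^2-1}{\La^2+1},\qquad m=\frac{15}{4(\La^2-\La^{-2})}\le1,
\]
so that $r_1/(1-r_1^2)=mr_2/(1-r_2^2)$. The Gaussians $\Gamma_{\pm r_2}$ have frequencies of size $\La^{\pm1}$. The \emph{toy model} is
\begin{equation}\label{toy}
i\dot q_1=\beta m(1-|q_1|^2)^2\,\partial_{\ol q_1}H,\qquad i\dot q_2=\beta(1-|q_2|^2)^2\,\partial_{\ol q_2}H .
\end{equation}
We have $\partial_{\ol q_1}H=H\,(q_2-q_1)/\big(2(1-|q_1|^2)(1-\ol q_1q_2)\big)$, and symmetrically for $q_2$. Hence \eqref{toy} has the solution
\[
q^*(\tau)=e^{i\beta\varpi\tau}(r_1,-r_2),\qquad \varpi=H(r_1,-r_2)\,\frac{(r_1+r_2)(1-r_2^2)}{2r_2(1+r_1r_2)}>0 .
\]

\begin{lemma}\label{lem:two}
Fix $\La$, let $\beta$ be small and put $\tau_*=\pi/(\beta\varpi)$. The planar solution of \eqref{model} with data $(\Gamma_{r_1},\sqrt m\,\Gamma_{-r_2})$ satisfies $\|B(\tau_*)-e^{i\theta}\sqrt m\,\Gamma_{r_2}\|_{L^2}\le C_\La\beta$ for some $\theta\in\RR$.
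\end{lemma}

\begin{proof}
Let $d(A)$ be the distance from $A$ to the cone $\{c\,\Gamma_q:c\in\CC,\ |q|<1\}$. The function $|\br{h_0,\Gamma_q}|^2=1-|q|^2$ has a nondegenerate maximum. So, if $d(A)/\|A\|_{L^2}$ is small, $|\br{A,\Gamma_q}|$ has a unique maximum point $q=\Pi(A)$. The map $\Pi$ is smooth, equivariant under the symmetries, and invariant under multiplication by scalars. Its differential at $h_0$ is $\psi\mapsto\br{\psi,h_1}$.

We claim that, for $\|A\|_{L^2}=1$ and $d(A)$ small, and locally uniformly in $\Pi(A)$,
\begin{equation}\label{coerc}
\br{\cT(A),A}\le\tfrac14-\tfrac1{16}d(A)^2,\qquad |D\Pi(A)\,i\cT(A)|\les d(A)^2 .
\end{equation}
By symmetry we may take $\Pi(A)=0$ and $A=(1-\|\psi\|^2)^{1/2}h_0+\psi$, where $\psi=\sum_{j\ge2}\psi_jh_j$ and $\|\psi\|=d(A)$. Since $\cT(h_0,\psi,h_0)=0$,
\begin{align*}
\br{\cT(A),A}&=\tfrac14-\sum_{j\ge2}(\tfrac12-4\omega_j)|\psi_j|^2+O(\|\psi\|^3),\\
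\cT(A)-\tfrac14A&=\sum_{j\ge2}(2\omega_j-\tfrac14)\psi_jh_j+O(\|\psi\|^2).
\end{align*}
The first line and \eqref{omega} give the first claim. The second claim follows from the second line, because $D\Pi(A)\,iA=0$ and $D\Pi(A)=D\Pi(h_0)+O(\|\psi\|)$.

Let $q=(\Pi(A),\Pi(B))$ along the solution. If $A=\Gamma_{q_1}$ and $B=\sqrt m\,\Gamma_{q_2}$ up to phases, the coupling terms of \eqref{model} contribute to $\dot q$ exactly the vector field \eqref{toy}. Indeed, at $q_1=0$ this is the identity $\br{\cT(\Gamma_{q_2},\Gamma_{q_2},h_0),h_1}=\partial_{\ol q_1}H$, both vector fields are equivariant, and the second component is treated in the same way.

Put $d=d(A)+d(B)$ and $y=|q-q^*|$, and let the constants depend on $\La$. As long as $d$ and $y$ are small, we have shown that
\[
\dot y\les\beta(y+d)+d^2 .
\]
The function $H$ is constant along $q^*$. Therefore the conservation of \eqref{ham} and the first bound in \eqref{coerc} give $d^2\les\beta(d+y)$, whence $d^2\les\beta^2+\beta y$. It follows that $\dot y\les\beta y+\beta^2$. Gronwall's lemma and a continuity argument give $y+d\les\beta$ on $[0,\tau_*]$. Finally, $q_2^*(\tau_*)=r_2$.
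\end{proof}

\subsection{From the plane to three dimensions}

Fix $\La$, and then a prime $p$ so large that the planar solution $g^0=(A^0,B^0)$ of Lemma \ref{lem:two} satisfies
\begin{equation}\label{planar}
\|\wh{B^0}(\tau_*)\|_{L^2(|\xi|>\La)}\ge c/\La
\end{equation}
with an absolute constant $c>0$.

Let $\Sigma^k$ be the space with norm $\sum_{|\alpha|+|\alpha'|\le k}\|x^\alpha\partial^{\alpha'}f\|_{L^2}$. The operators $\partial_j$ and $ix_j$ act on $\cT$ by the Leibniz rule, because of translation and Galilean invariance. The top order terms are linear, so induction on $k$ shows that $g^0$ is a smooth function of $\tau$ with values in $\mathcal S(\RR^2)^2$.

For $0\le\eps\le1$ define $\cT_\eps$ on $\RR^3$ in the same way as $\cT$, with $\Delta$ replaced by $\Delta_\eps=\partial_1^2+\partial_2^2+\eps^2\partial_3^2$. The Fourier transform in $x_3$ and the planar dispersive estimate give $\|e^{it\Delta_\eps}f\|_{L^\infty}\les\br t^{-1}\|f\|_{\Sigma^4}$, uniformly in $\eps$. By the Leibniz rule,
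\begin{equation}\label{Teps}
\|\cT_\eps(f_1,f_2,f_3)\|_{\Sigma^k}\les\sum_{i=1}^3\|f_i\|_{\Sigma^k}\prod_{j\ne i}\|f_j\|_{\Sigma^{\lfloor k/2\rfloor+4}} .
\end{equation}
Fix an integer $k\ge\max(8,s)$. The maps $\cT_\eps$ are uniformly bounded on $\Sigma^k$. By dominated convergence they tend to $\cT_0$, uniformly on compact sets.

The map $\cT_0$ is the planar one, with $x_3$ as a parameter. Let $\chi\in C_c^\infty(\RR)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Then
\[
\chi(x_3)\,g^0\big(\chi(x_3)^2\tau,x_1,x_2\big)
\]
solves \eqref{model} with $\cT_0$ in place of $\cT$. By Gronwall's lemma, for small $\eps$ the solution $g^\eps$ with $\cT_\eps$ and the same data exists on $[0,\tau_*]$, and it converges to this one in $\Sigma^k$. It is a Schwartz solution, by \eqref{Teps} and induction on $k$.

Now $g^\eps(\tau,x_1,x_2,\eps x_3)$ solves \eqref{model} on $\RR^3$. Its initial $H^s$-norm is at most $C_s\eps^{-1/2}$, with $C_s$ independent of $\La$. By \eqref{planar}, for small $\eps$ the part of its second component in $|\xi|>\La$ has $L^2$-norm $\gtrsim\eps^{-1/2}/\La$ at time $\tau_*$. The scaling $g\mapsto\eta g(\eta^2\tau)$ completes the proof of Theorem \ref{thm:model}.

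\section{The approximation argument: proof of Theorem \ref{thm:approx}}\label{sec:approx}

Space-time norms are taken on $I\times\TT^3$, where $I$ is any interval of length at most $2\pi$. We write $\cL=i\partial_t+\Delta$.

\subsection{Linear estimates}

Let $\chi$ be a smooth cutoff equal to $1$ on $[-1,1]$, and put
\[
D_Q(t)=\sup_x\Big|\sum_{j\in\ZZ}\chi(j/Q)e^{i(jx-j^2t)}\Big|^3 .
\]
We use Weyl's inequality in the following form (see \cite{B93,KV}). If $1\le q\le Q$, $(j,q)=1$ and $|t/2\pi-j/q|\le1/(qQ)$, then
\[
D_Q(t)^{1/3}\les\frac{Q}{\sqrt q\,\big(1+Q|t/2\pi-j/q|^{1/2}\big)} .
\]
By Dirichlet's theorem these arcs cover all times, so $\int_ID_Q^r\les Q^{3r-2}\sum_{q\le Q}q^{1-3r/2}$ for $r\ge1$. Thus $\|D_Q\|_{L^r}\les Q^{3/2}$ if $r<4/3$, and $\|D_Q\|_{L^r}\les Q^{3-2/r}$ if $r>4/3$. For $f$ with frequencies $|n|\le Q$, the $TT^*$ argument gives
\begin{equation}\label{S1}
\|e^{it\Delta}f\|_{L^q_tL^\infty_x}\les Q^{3/2-2/q}\|f\|_{L^2},\qquad q>8/3 .
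\end{equation}

We also have $\|e^{it\Delta}\Phi_Ng\|_{L^\infty}\les N^{-5/2}D_N(t)$, with a constant controlled by $\|g\|_{\Sigma^{100}}$. To see this, split $\wh g$ smoothly into unit cubes, use Galilean invariance, and expand the indicator of a residue class in characters. Consequently
\begin{equation}\label{packet}
\|e^{it\Delta}\Phi_Ng\|_{L^r_tL^\infty_x}\les
\begin{cases}N^{-1},&1\le r<4/3,\\ N^{1/2-2/r},&r>4/3.\end{cases}
\end{equation}
Here $g$ may depend on $t$, within a bounded set. It is essential that \eqref{S1} and \eqref{packet} lose no factor $N^\eps$. Where such a loss is harmless we use the theorem of Bourgain and Demeter \cite{BD}:
\begin{equation}\label{S2}
\|e^{it\Delta}f\|_{L^q_{t,x}}\les\|f\|_{H^{3/2-5/q+\eps}},\qquad q\ge10/3,\quad\eps>0 .
\end{equation}

For a norm $E$ which depends only on the moduli of the Fourier coefficients, set
\[
\|f\|_{X(E)}=\sup_I\|f\|_E+\int_I\|\cL f\|_E\,dt .
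\]
By Duhamel's formula, \eqref{S1} and \eqref{S2} extend to arbitrary functions of $(t,x)$, with the corresponding $X$-norms on the right.

\begin{lemma}\label{lem:apriori}
Equation \eqref{NLS} is globally well posed in $H^1$, and smooth data give smooth solutions. For $s>0$, $R\ge1$ and $t_0\in I$,
\[
\|u\|_{X(H^1)}+\|u\|_{L^3_tL^\infty_x}\le C,\qquad\|u\|_{X(\|\cdot\|_{s,R})}\le C\|u(t_0)\|_{s,R},
\]
where $C$ depends only on $s$, $V$ and $\|u_0\|_{H^1}$.
\end{lemma}

\begin{proof}
By \eqref{S1}, $\|u\|_{L^3L^\infty}\les\|u\|_{X(H^1)}$. Moreover,
\[
\||u|^2u\|_{L^1H^1}\les|I|^{1/3}\|u\|_{L^3L^\infty}^2\|u\|_{L^\infty H^1},
\]
and similarly for differences. A contraction argument and the conservation laws give well posedness and the first bound.

Split $u=u_1+u_2$ by a smooth cutoff at frequency $R$, so that $\|u_1\|_{H^s}+R^s\|u_2\|_{L^2}\les\|u\|_{s,R}$ and $\|u_1\|_{L^\infty}\les\|u\|_{L^\infty}$. Estimate $Vu_1+|u_1|^2u_1$ in $H^s$, and the rest of $Vu+|u|^2u$ in $L^2$. This gives $\|\cL u\|_{s,R}\les(1+\|u\|_{L^\infty}^2)\|u\|_{s,R}$. Gronwall's lemma gives the second bound, and letting $R\to\infty$ gives persistence of regularity.
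\end{proof}

For $n_1-n_2+n_3=n_4$ write $\Om=|n_1|^2-|n_2|^2+|n_3|^2-|n_4|^2$. Sums over four frequencies always carry this constraint.

\begin{lemma}\label{lem:ibp}
Suppose that a multiplier $\Theta(n_1,\dots,n_4)$ satisfies
\[
\sum\frac{|\Theta|}{\br\Om}\prod_{i=1}^4|\wh f_i(n_i)|\le C_0\prod_{i=1}^4\|f_i\|_{E_i}
\]
for all $f_i\in E_i$. Then, for time dependent functions,
\[
\Big|\int_I\sum\Theta\,\wh f_1(n_1)\ol{\wh f_2(n_2)}\wh f_3(n_3)\ol{\wh f_4(n_4)}\,dt\Big|\les C_0\sum_{i=1}^4\|f_i\|_{X(E_i)}\prod_{j\ne i}\sup_I\|f_j\|_{E_j}.
\]
\end{lemma}

\begin{proof}
Write $\wh f_i(n)=e^{-i|n|^2t}a_i(n)$, so that $|\dot a_i|=|\wh{\cL f_i}|$. When $\Om\ne0$, integrate the factor $e^{-i\Om t}$ by parts.
\end{proof}

\subsection{Scales and nonresonant modes}

Decreasing $s$ weakens \eqref{data} and \eqref{hyp}, so we may assume that $1/s=1-2\ka$ with $0<\ka\le1/100$. By continuity of the flow in $H^1$ we may assume that $u$ is smooth, at the price of doubling the bounds in \eqref{data} and \eqref{hyp}. We replace $u$ by $e^{i\vartheta t}u$ and $V$ by $V-\wh V(0)$. Then $V$ has mean zero and
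\[
\cL u=|u|^2u+(V-2\cM)u .
\]
From now on $I\subset[0,T]$, and constants may depend on $s,a,M,V,p$ and $g$. Set
\[
\de=\frac\ka{1000},\qquad\ga=\frac\de8,\qquad K=N^{1/100},\qquad L_0=N^{1-2\ka},\qquad L=N^{1-\ka}.
\]
Let $\cE$ be the norm with Fourier weight $\min(\br n^s,N)+\br n$. By \eqref{hyp} and Lemma \ref{lem:apriori},
\begin{equation}\label{XE}
\|u\|_{X(\cE)}\les1 .
\end{equation}
This weight is $\gtrsim\br n^{1+\ka}$ for $|n|\le L$, and it is comparable to $\max(N,|n|)$ for $|n|\ge L_0/3$.

Since $g$ is Schwartz, we can cut off $\wh g$ smoothly at a radius $\lea1$ while changing $g$ and $\partial_\tau g$ by $O(1/N)$ in $\Sigma^{100}$. Call the result $g_N$, and put
\[
v^0=\eta\,e^{it\Delta}\Phi_Ng_N(\eta^2t/N)=\sum_na_n(t)\,\mathbf e_n,\qquad\mathbf e_n=e^{in\cdot x-i|n|^2t}.
\]
Then $|a_n|\les N^{-5/2}$ and $|\dot a_n|\les N^{-7/2}$. Fix a ball $\BB\subset\ZZ^3$ about the origin, of radius $\lea N$, which contains the frequencies of $v^0$ and of $|v^0|^2v^0$.

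Write each $k\in\ZZ^3\setminus\{0\}$ as $k=dk_0$, with $d\ge1$ and $k_0$ primitive. The set $G$ of \emph{nonresonant modes} consists of those $n\in\BB$ for which
\begin{equation}\label{G}
\min\big(|n\cdot k_0|,\ |(n+k)\cdot k_0|\big)\ge\frac{N^{1-\de}}{d|k_0|^2}\qquad\text{whenever }d|k_0|^3\le N^{1-\de}.
\end{equation}
Counting along the largest coordinate of $k_0$, we see that each $k$ excludes $\lea N^{3-\de}/(d|k_0|^3)$ points. Hence
\begin{equation}\label{bad}
\#(\BB\setminus G)\lea N^{3-\de}.
\end{equation}
For $n\in G$ we have $|n|\ge N^{1-\de}\gg L$, and $|n\cdot k|\gtrsim N^{1-\de}K^{-2}$ for $0<|k|\le4K$.

The next lemma bounds the action of arbitrary low modes on a packet supported in $G$. It is proved in Appendix \ref{app:lattice}.

\begin{lemma}\label{lem:count}
Let $\alpha,\alpha'$ be nonnegative sequences on $\ZZ^3$, supported in $|n|\le N$, and let
\[
F(y)=\sum_{n_1\ne n_2}\frac{\alpha(n_1)\,\alpha'(n_2)\,\mathbf 1_G(y-n_1+n_2)}{\br{(y-n_1)\cdot(n_1-n_2)}},\qquad y\in\ZZ^3 .
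\]
Then $\|F\|_{\ell^2}\lea N^{1/2+\de/2}\,\|\br n\alpha\|_{\ell^2}\|\br n\alpha'\|_{\ell^2}$.
\end{lemma}

\subsection{The approximate solution}

The lowest modes of the true solution create the potential
\[
W=2|P_{\le K}u|^2-2\|P_{\le K}u\|_{L^2}^2+P_{\le K}V ,
\]
which has mean zero. For $n\in G$ define trigonometric polynomials $\phi_n^1,\phi_n^2$ of mean zero by
\[
2in\cdot\nabla\phi_n^1=W,\qquad 2in\cdot\nabla\phi_n^2=W\phi_n^1-\cL\phi_n^1 .
\]
The second equation can be solved because $W\phi^1_n=in\cdot\nabla(\phi_n^1)^2$ has mean zero. With $\phi_n=\phi_n^1+\phi_n^2$ we get
\[
(\cL-W)\big((1+\phi_n)\mathbf e_n\big)=\rho_n\mathbf e_n,\qquad\rho_n=(\cL-W)\phi_n^2 .
\]

For $|k|\le K$ the equation gives
\[
|\wh u(k)|\les1,\qquad|\partial_t\wh u(k)|\les K^2,\qquad|\partial_t^2\wh u(k)|\les K^4(1+\|u\|_{L^\infty}).
\]
For the last bound, pair $\partial_tu\in H^{-1}$ with the quadratic expressions in $u$, whose $H^1$-norms are $\les\|u\|_{L^\infty}$. Let $[\phi]=\sum_k\sup_{n\in G}|\wh{\phi_n}(k)|$, which is an algebra norm. Then $[W]\les K^6$. Each application of $\partial_t$ or $\Delta$ costs $K^2$, and each inversion of $n\cdot\nabla$ costs $N^{-1+\de}K^2$. No term collects more than $K^{22}$, so
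\begin{equation}\label{corr}
[\phi^1]+[\partial_t\phi^1]\les N^{-1/2},\quad[\phi^2]\les N^{-3/2},\quad[\partial_t\phi^2]+[\rho]\les N^{-3/2}(1+\|u\|_{L^\infty}).
\end{equation}

Our approximate solution is
\[
v=P_Gv^0+v^c,\qquad v^c=\sum_{n\in G}a_n\phi_n\mathbf e_n .
\]
Its frequencies satisfy $N^{1-\de}/2\le|n|\lea N$. By \eqref{bad} and \eqref{corr},
\begin{equation}\label{veq}
\cL v=Wv+\cL v^0+r,\qquad\|r\|_{L^1L^2}\lea N^{-2-\de/2}.
\end{equation}
For the same reason $v-v^0=\sum_{|k|\le4K}e^{ik\cdot x}f_k$, where the $f_k$ have frequencies in $\BB$ and $\sum_k\|f_k\|_{X(L^2)}\lea N^{-1-\de/2}$. So \eqref{S1} and \eqref{S2} give
\begin{equation}\label{diff}
N\|v-v^0\|_{L^\infty L^2\cap L^{10/3}_{t,x}}+N^{3/4}\|v-v^0\|_{L^4_{t,x}}+N^{1/6}\|v-v^0\|_{L^3L^\infty}\lea N^{-\de/2}.
\end{equation}
We shall also need the sharper bound
\begin{equation}\label{vc}
\|v^c\|_{L^\infty L^2}\lea N^{-2+\de/2}.
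\end{equation}
For the part with $\phi^2$ it follows from \eqref{corr}. For the part with $\phi^1$, note that $|n\cdot k|\sim\br{(n-n_2)\cdot k}$ if $n\in G$, $k=n_1-n_2\ne0$ and $|n_1|,|n_2|\le K$. So Lemma \ref{lem:count} applies, once with $\alpha=\alpha'=|\wh{P_{\le K}u}|$, and once with $\alpha=|\wh{P_{\le K}V}|$ and $\alpha'=\mathbf 1_{\{0\}}$.

\subsection{The error}

Consider the Fourier multiplier
\[
\mu(n)=\frac{\min(|n|,L)^2-\min(|n|,L_0)^2}{L^2-L_0^2}.
\]
It equals $0$ for $|n|\le L_0$ and $1$ for $|n|\ge L$, and it is affine in $|n|^2$ in between. Define
\[
z=u-v,\qquad\zeta=\mu z=\mu u-v,\qquad b=z-\zeta=(1-\mu)u,\qquad Y=\br{\mu z,z}.
\]
Thus $b$ contains the unknown low modes, $\zeta$ is the error, and $\|\zeta\|_{L^2}^2\le Y$. By \eqref{XE}, \eqref{veq} and $\|W\|_{L^1L^\infty}\les1$, the functions $v,z,\zeta$ have $X(\cE)$-norms $\lea1$. If $\ell^1$ denotes the norm $\sum|\wh f(n)|$, then
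\begin{equation}\label{b}
\|b\|_{X(H^{1+\ka})}\les1,\qquad\|b\|_{X(\ell^1)}\les L^{1/2-\ka}\le N^{1/2-\ka}.
\end{equation}
The same bounds hold for $P_{\le L}z=P_{\le L}u$. Summing \eqref{S1} over dyadic $Q$, and using \eqref{packet} and \eqref{diff} for $v$, we get
\begin{equation}\label{zinf}
\|\mu u\|_{L^3L^\infty}\les\sum_Q\frac{Q^{5/6}}{\max(N,Q)}\les N^{-1/6},\qquad\|\zeta\|_{L^3L^\infty}\les N^{-1/6}.
\end{equation}

Let $W'=2|b|^2+V-2\cM-W$. Since $\cM-\|b\|_{L^2}^2=O(N^{-2})$ and $V$ is smooth, $W'=U+O(N^{-2})$ uniformly, where
\[
U=2\sum_{\substack{n_1\ne n_2\\ \max(|n_1|,|n_2|)>K}}\wh b(n_1)\ol{\wh b(n_2)}\,e^{i(n_1-n_2)\cdot x}.
\]
The function $U$ is $2|b|^2-2|P_{\le K}b|^2$ minus its mean. By \eqref{b} and \eqref{S1},
\begin{equation}\label{U}
\|P_{>K}b\|_{X(H^1)}\les K^{-\ka}=N^{-10\de},\qquad\|U\|_{L^1L^\infty}\les N^{-10\de}.
\end{equation}

Expand $|u|^2u$ with $u=b+\zeta+v$. Let $\cN(v)$ be the sum of the monomials with at least one factor $v$ and at most one factor $b$, counting conjugates. Then
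\[
\cL z=|z|^2z+(V-2\cM)z+W'v+b^2\ol v+\cN(v)-\cL v^0-r .
\]
Replacing $v$ by $v^0$ in $\cN$, with $b$ and $\zeta$ fixed, gives
\[
\cN(v^0)=|v^0|^2v^0+2|v^0|^2b+(v^0)^2\ol b+O\big(|v^0|(|b|+|v^0|+|\zeta|)|\zeta|\big).
\]
Since $\dot Y=2\Im\br{\cL z,\zeta}$ and $\br{z,\zeta}$ is real, we obtain
\begin{equation}\label{dY}
\tfrac12\dot Y=E_0+E_1+E_2+E_3+E_4+O(\cK Y),
\end{equation}
where $\cK=\|v^0\|_{L^\infty}(\|b\|_{L^\infty}+\|v^0\|_{L^\infty}+\|\zeta\|_{L^\infty})$ and
\begin{align*}
E_0&=\Im\br{|z|^2z+Vz,\zeta},&E_1&=\Im\br{W'v+b^2\ol v,\zeta},\\
E_2&=\Im\br{2|v^0|^2b+(v^0)^2\ol b,\zeta},&E_3&=\Im\br{|v^0|^2v^0-\cL v^0,\zeta},\\
E_4&=\Im\br{\cN(v)-\cN(v^0)-r,\zeta}.
\end{align*}
The following three lemmas are proved in Section \ref{sec:errors}.

\begin{lemma}\label{lem:flux}
If $Y\le N^{-2-\ga}$ on $I$, then $|\int_IE_0|\lea N^{-3-\ga-\ga\ka/40}$.
\end{lemma}

\begin{lemma}\label{lem:mixed}
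For $j=1,2,4$ we have $|\int_IE_j|\lea N^{-3-\de/2}$.
\end{lemma}

\begin{lemma}\label{lem:cubic}
We have $|\int_IE_3|\lea N^{-3}$. If $|I|=2\pi$, then $|\int_IE_3|\lea N^{-3-\de/4}$.
\end{lemma}

We can now finish the proof of Theorem \ref{thm:approx}. By \eqref{b} and \eqref{S1}, $b$ is bounded in $L^qL^\infty$ for $q=4/(1-\ka)$, whose dual exponent is less than $4/3$. We use \eqref{packet} with this dual exponent, with $r=2$ and with $r=3/2$. Together with \eqref{zinf} this gives $\int_I\cK\les\eta/N$. Hence
\[
\int_0^T\cK\,dt\les\eta^{-1}\le(\log N)^a,\qquad\exp\Big(C\int_0^T\cK\,dt\Big)\lea1 .
\]
In \eqref{data} we have $\br{\mu f,f}\les L^{-2}L_0^{2-2s}=N^{-2-2\ka}$. With \eqref{diff} this yields $Y(0)\lea N^{-2-\de}$.

Suppose that $Y\le N^{-2-\ga}$ on $[0,t]\subset[0,T]$. This interval consists of $\lea N$ full periods and one shorter interval. By \eqref{dY}, the three lemmas and Gronwall's inequality,
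\[
Y(t)\lea N^{-2-\ga-\ga\ka/40}.
\]
For large $N$ this improves the assumed bound. By continuity, $Y\le N^{-2-\ga}$ on $[0,T]$. Since $\mu=1$ for $|n|>N$, this bound and \eqref{diff} prove Theorem \ref{thm:approx} with $c=\ga/3$.

\section{The error terms: proof of Lemmas \ref{lem:flux}--\ref{lem:cubic}}\label{sec:errors}

\subsection{Proof of Lemma \ref{lem:flux}}\label{sec:flux}

We begin with a consequence of \eqref{S2}. For $\Om_0\ge0$ and $\eps>0$,
\begin{equation}\label{quart}
\sum_{|\Om|\ge\Om_0}\frac1{\br\Om}\prod_{i=1}^4|\wh f_i(n_i)|\les\br{\Om_0}^{-\ka/10}\,\|f_1\|_{H^\eps}\|f_2\|_{H^\eps}\|f_3\|_{H^\eps}\|f_4\|_{H^{1+\ka}},
\end{equation}
and the same holds with the norms permuted. Indeed, consider the free waves with coefficients $|\wh f_i|$. Put three of them in $L^{10/3}_{t,x}$ and the fourth in $L^{10/(1-\ka)}_{t,x}$. The sums with fixed $\Om$ are the Fourier coefficients in time of the spatial integral of their product, taken with alternating conjugates. By the Hausdorff--Young inequality these sums form a sequence in $\ell^{10/\ka}$. H\"older's inequality in $\Om$ gives \eqref{quart}.

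After symmetrization, $\Im\br{|z|^2z,\mu z}$ is a constant times the quartic form in $z$ with multiplier
\[
\Theta=\mu(n_1)-\mu(n_2)+\mu(n_3)-\mu(n_4).
\]
Let $R_1\ge R_2\ge R_3\ge R_4$ be the numbers $|n_i|$ in decreasing order, so that $R_1\le3R_2$. We use three facts.
\begin{itemize}
\item $\Theta=0$ unless $R_1>L_0$ and $R_4<L$.
\item $|\Theta|\les L^{-2}(|\Om|+R_3^2)$. Indeed, $\mu$ is a Lipschitz function of $|n|^2$ with constant $\les L^{-2}$. Also $R_1^2\pm R_2^2\le|\Om|+2R_3^2$, where the sign is the relative sign of these two terms in $\Om$.
\item If $R_1\le L$, then $|\Theta|\les L^{-2}(|\Om|+L_0^2)$, by the formula for $\mu$.
\end{itemize}
We regard $\mu$ also as a function of $|n|$. Then $R_3^2\le L^2\mu(R_3)+L_0^2$ for $R_3\le L$, and $\mu(R_3)=1$ otherwise. Hence $\Theta=\Theta_1+\Theta_2+\Theta_3$ with
\begin{align*}
|\Theta_1|&\les L^{-2}|\Om|\ \mathbf 1_{R_2>L_0/3,\ R_3\le L},\\
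|\Theta_2|&\les L^{-2}\min(R_3,L_0)^2\ \mathbf 1_{R_2>L_0/3,\ R_4\le L},\\
|\Theta_3|&\les\mu(R_3)\ \mathbf 1_{R_2>L/3,\ R_4\le L}.
\end{align*}
We treat each ordering of the frequencies separately and apply Lemma \ref{lem:ibp}.

For $\Theta_1$, put the two highest factors in $L^2$ and the other two in $\ell^1$. By \eqref{b} the contribution is $\lea N^{-2}L^{-1-2\ka}\le N^{-3-\ka/2}$.

For $\Theta_2$, use \eqref{quart} with the lowest factor in $H^{1+\ka}$. Since $\min(|n|,L_0)^2\le L_0^2N^{-1}\min(\br n^s,N)$, the contribution is $\lea(L_0/L)^2N^{-3}=N^{-3-2\ka}$.

For $\Theta_3$, the three highest factors are $P_{>L/3}z$, $P_{>L/3}z$ and $\zeta$. They have $L^2$-norms $\les\sqrt Y\le N^{-1-\ga/2}$ and $H^1$-norms $\lea1$. By interpolation, passing from $L^2$ to $H^\eps$ costs at most $N^{2\eps}$. Let $\Om_0=N^{\ga/4}$. The terms with $|\Om|<\Om_0$ are estimated at each fixed time by \eqref{quart}, and contribute $\lea\Om_0N^{-3-3\ga/2}$. For the other terms we use Lemma \ref{lem:ibp} and \eqref{quart}. At most one of the three factors is then measured in an $X$-norm, so they contribute $\lea\Om_0^{-\ka/10}N^{-1}N^{-2-\ga}$.

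It remains to treat $\Im\br{Vz,\mu z}$, where we may replace $V$ by $P_{\le K}V$ with an error $O(N^{-10})$. This quadratic form has multiplier $\wh V(n-n')(\mu(n)-\mu(n'))$, up to a constant. The multiplier vanishes unless $|n|,|n'|>L_0/2$, and $|\mu(n)-\mu(n')|\les L^{-2}\big||n|^2-|n'|^2\big|$. One integration by parts in time bounds the contribution by $\lea L^{-2}N^{-2}$. This proves the lemma.

\subsection{Proof of Lemma \ref{lem:mixed}}

Recall that $\|\zeta\|_{X(L^2)}+\|v\|_{X(L^2)}\lea N^{-1}$. The function $v^0$ is measured by the supremum of its Fourier coefficients, for which $\|v^0\|_{X(\ell^\infty)}\les N^{-5/2}$.

\emph{The term $E_1$.} The difference $W'-U$ contributes $\lea N^{-4}$. By \eqref{vc} and \eqref{U}, the term $Uv^c$ contributes $\lea N^{-3-9\de}$.

In $\br{UP_Gv^0,\zeta}$ we have $n_3=n_4-n_1+n_2\in G$ and $\Om=-2(n_4-n_1)\cdot(n_1-n_2)$. One of the two factors $b$ has frequency above $K$. Lemmas \ref{lem:ibp} and \ref{lem:count}, with \eqref{U}, bound the contribution by
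\[
\lea N^{-5/2}\,N^{1/2+\de/2}\,N^{-10\de}\,N^{-1}\le N^{-3-9\de}.
\]

In $\br{b^2\ol v,\zeta}$ we have $|n_1|,|n_3|\le L$ and $|n_2|\ge N^{1-\de}/2$, so $|\Om|\gtrsim N^{2-2\de}$. By Lemma \ref{lem:ibp} and \eqref{b}, the contribution is $\lea N^{-2+2\de}N^{1-2\ka}N^{-2}\le N^{-3-\ka}$.

\emph{The term $E_2$.} The mean of $|v^0|^2$ does not contribute, because $\br{b,\zeta}$ is real. Fix $\Om$ and the frequency of $b$. For each $n_4$, let $J(n_4)$ be the number of admissible pairs of frequencies of $v^0$. We claim that $\|J\|_{\ell^2}\lea N^{5/2}$.

For $|v^0|^2b$, the difference $k\ne0$ of the two frequencies is determined by $n_4$, and they lie in fixed planes orthogonal to $k$. By \eqref{disc} in Appendix \ref{app:lattice}, $J\lea N^2/|k_0|$. The claim follows because $\sum_{|k|\lea N}|k_0|^{-2}\lea N$.

For $(v^0)^2\ol b$, the sum of the two frequencies and the length of their difference are determined. An integer of size $\lea N^2$ has $\lea N$ representations as a sum of three squares, by the divisor bound. So $J\lea N$, and $J$ is supported on $\lea N^3$ points. The claim follows again.

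The sum over $\Om$ with weight $\br\Om^{-1}$ costs a logarithm, and the sum over the frequency of $b$ costs its $\ell^1$-norm. Lemma \ref{lem:ibp} gives
\[
\Big|\int_IE_2\Big|\lea N^{-5}\,N^{5/2}\,N^{1/2-\ka}\,N^{-1}=N^{-3-\ka}.
\]

\emph{The term $E_4$.} For $r$ use \eqref{veq}. With $S=|\zeta|+|v|+|v^0|$ we have
\[
|\cN(v)-\cN(v^0)|\,|\zeta|\les|v-v^0|\,(|b|S^2+S^3).
\]
By \eqref{S2}, $\|b\|_{L^{10}_{t,x}}\les1$, $\|S\|_{L^{10/3}_{t,x}}\lea N^{-1}$ and $\|S\|_{L^4_{t,x}}\lea N^{-3/4}$. H\"older's inequality and \eqref{diff} bound the integral by $\lea N^{-3-\de/2}$.

\subsection{Proof of Lemma \ref{lem:cubic}}

Put $Z=|v^0|^2v^0-\cL v^0$. By \eqref{packet} with $r=2$, $\|Z\|_{L^1L^2}\les N^{-2}$. This gives the first statement. Now let $I=[t_0,t_0+2\pi]$.

\emph{Step 1: the modes outside $G$.} Let $\la(t)=\|v^0(t)\|_{L^\infty}$. The $L^2$-norm of $|v^0|^2v^0$ is $\les\la^2N^{-1}$, and its Fourier coefficients are $\les\la N^{-2}$. By \eqref{bad},
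\[
\|P_{\BB\setminus G}(|v^0|^2v^0)\|_{L^2}\lea\min\big(\la^2N^{-1},\ \la N^{-1/2-\de/2}\big)\le\la^{3/2}N^{-3/4-\de/4}.
\]
By \eqref{packet}, $\int_I\la^{3/2}\les N^{-5/4}$. Using also $|\dot a_n|\les N^{-7/2}$, we obtain $\|P_{\BB\setminus G}Z\|_{L^1L^2}\lea N^{-2-\de/4}$. So we may replace $\zeta$ by $P_G\zeta$.

\emph{Step 2: on $G$ the error is almost a free wave.} We claim that
\begin{equation}\label{free}
\|P_G\zeta(t)-e^{i(t-t_0)\Delta}P_G\zeta(t_0)\|_{L^2}\lea N^{-1-\de},\qquad t\in I .
\end{equation}
Write $\zeta=u^+-v$ with $u^+=\mu u$. For $v$ the bound follows from \eqref{vc} and the bound on $\dot a_n$. For $u^+$ we have $P_G\cL u^+=P_G\cL u$ and
\[
\cL u=|b|^2b+(V-2\cM)b+(W+W')u^++b^2\ol{u^+}+O\big((|b|+|u^+|)|u^+|^2\big).
\]
The projection $P_G$ annihilates the first two terms, up to $O(N^{-10})$. In $L^1L^2$, the term $W'u^+$ is $\les N^{-1-10\de}$ by \eqref{U}, and the last term is $\les N^{-7/6}$ by \eqref{zinf}.

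In the Duhamel integrals of the two remaining terms we integrate by parts in time, using $\|u^+\|_{X(L^2)}\les N^{-1}$. For $Wu^+$, the phase at $n\in G$ is $|n|^2-|n-k|^2$ with $0<|k|\le2K$, which has size $\gtrsim N^{1-\de}K^{-2}$. The result is $\les N^{-2+\de}K^{10}$. For $b^2\ol{u^+}$ the phase has size $\gtrsim N^{2-2\de}$, and by \eqref{b} the result is $\les N^{-2+2\de}$. This proves \eqref{free}.

\emph{Step 3: averaging over the period.} By Steps 1 and 2, it suffices to estimate $\int_I\br{Z,e^{it\Delta}\psi}\,dt$ for a fixed $\psi$ with $\|\psi\|_{L^2}\lea N^{-1}$. On $I$ the slow time $\eta^2t/N$ varies by $O(1/N)$. Freezing it in $g_N$ and $\partial_\tau g_N$ changes $Z$ by $\lea N^{-3}$ in $L^1L^2$.

The integral over a period then retains only the terms with $\Om=0$. What remains is $2\pi$ times the pairing of $\wh\psi$ with the sequence
\[
\sum_{k\cdot l=0}a_{n+k}\,\ol{a_{n+k+l}}\,a_{n+l}-i\dot a_n,\qquad n\in\BB,
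\]
evaluated at $t_0$. The pair $g_N$ solves \eqref{model} up to $O(1/N)$. By Lemma \ref{lem:rect} and the normalization of $\Phi_N$, the main terms cancel, and each entry is $\lea N^{-15/2}N^{15/4}$. The $\ell^2$-norm of the sequence is therefore $\lea N^{-9/4}$. Its contribution is $\lea N^{-13/4}$, and the lemma follows.

\appendix

\section{Lattice points: proof of Lemmas \ref{lem:rect} and \ref{lem:count}}\label{app:lattice}

For primitive $k_0$, the planar lattice $\Xi(k_0)=\ZZ^3\cap k_0^\perp$ has covolume $|k_0|$. By Pick's formula, a convex set whose lattice points are not collinear contains $\les\text{area}/|k_0|$ of them. In particular, for $R\ge1$ and any translate $\Xi'$ of $\Xi(k_0)$,
\begin{equation}\label{disc}
\#\{x\in\Xi':|x|\le R\}\les R+\frac{R^2}{|k_0|},\qquad\#\{x\in\Xi(k_0)\text{ primitive}:|x|\le R\}\les1+\frac{R^2}{|k_0|}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:rect}]
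The term $k=0$ contributes $\lea N^3$. Write the other $k$ as $pdk_0$, with $d\ge1$ and $k_0$ primitive. The set of admissible $l$ is empty if $k_0\cdot c\not\equiv0\pmod p$. Otherwise it is a translate of $p\,\Xi(k_0)$ inside $k^\perp$.

Let $\la_1$ be the length of a shortest nonzero vector of $\Xi(k_0)$. A reduced fundamental cell has diameter $\les|k_0|/\la_1\lea N$. Comparing with an integral, the sum over $l$ equals
\[
\frac{Nd}p\,\Psi\Big(\frac kN\Big),\qquad\text{where}\quad\Psi(\xi)=\frac1{|\xi|}\int_{\xi^\perp}F(\xi,l)\,dl,
\]
up to an error $\lea N/\la_1$. There are $\lea N^{3/4}N^2$ vectors $k$ orthogonal to some nonzero integer vector of length at most $N^{1/4}$. For the remaining $\lea N^3$ vectors, $\la_1>N^{1/4}$. So the errors add up to $\lea N^{15/4}$.

Let $S$ be the set of $y\in\ZZ^3$ with $y\not\equiv0$ and $y\cdot c\equiv0\pmod p$. It consists of $(p^3-1)\theta_c$ residue classes. If $\mathrm{M\ddot ob}$ denotes the M\"obius function, the sum of the main terms is
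\[
\frac Np\sum_{d\ge1}d\sum_{(j,p)=1}\mathrm{M\ddot ob}(j)\sum_{y\in S}\Psi\Big(\frac{pdj\,y}N\Big).
\]
We have $|\Psi|\lea|\xi|^{-1}$ and $|\nabla\Psi|\lea|\xi|^{-2}$. With $R=N/(pdj)$, the inner sum is therefore $(1-p^{-3})\theta_cR^3\int\Psi$, up to an error $\lea\min(R^2,R^3)$. These errors contribute $\lea N^3$. Since $\int\Psi=\int F\,d\nu$, the lemma holds with $c_p=p^{-4}\sum d^{-2}/\sum d^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
\emph{Step 1: reduction to slabs.} Put $k=n_1-n_2=dk_0$ and $n=y-k\in G$. The denominator in $F$ is at least $\br{(y-n_1)\cdot k_0}$. At the cost of logarithms we restrict $\br{n_1}$, $\br{n_2}$ and $|k_0|$ to dyadic ranges. Let $P\le Q$ be the sizes of the first two, in increasing order, and let $|k_0|\sim h$. Thus $h\les|k|\les Q\les N$.

Put $y^*=y$ if $n_1$ is the variable of size $P$, and $y^*=n$ otherwise. Since $y-n_1=n-n_2$, in both cases $(y-n_1)\cdot k_0=y^*\cdot k_0+O(Ph)$. We make one more dyadic restriction,
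\[
P+|y^*\cdot k_0|/h\sim t,\qquad P\le t\lea N .
\]
Let $S_k$ be the set of $y\in k+\BB$ which satisfy it. It lies in a slab of thickness $\les t$ orthogonal to $k_0$.

We have $|y^*\cdot k_0|\les th$ and $|n\cdot k_0|\les(t+Q)h$. Apply \eqref{G} to $k$ and to $k_0$. We see that this piece of $F$ vanishes unless
\begin{equation}\label{nonempty}
tQh^2\gtrsim N^{1-\de},\qquad(t+Q)h^3\gtrsim N^{1-\de}.
\end{equation}
If $k$ or $k_0$ is outside the range of \eqref{G}, the corresponding inequality is automatic.

The piece is at most $\sum_k\mathbf 1_{S_k}(y)\,\psi_k(y\cdot k_0)$, where
\[
\psi_k(j)=\sum_{n_1-n_2=k}\frac{\alpha(n_1)\alpha'(n_2)}{\br{j-n_1\cdot k_0}}.
\]
Put $A_k=\sum_{n_1-n_2=k}\alpha(n_1)^2\alpha'(n_2)^2$. Summing over the values $j$ of $y\cdot k_0$ on $S_k$, we claim that
\begin{equation}\label{psi}
\sum_j\psi_k(j)^2\lea\frac Pt\Big(P+\frac{P^2}h\Big)A_k .
\end{equation}
By \eqref{disc}, each value of $n_1\cdot k_0$ is taken by $\les P+P^2/h$ pairs. So for $t\les P$ the claim follows from the Cauchy--Schwarz and Young inequalities. For $t\gg P$ the denominators are comparable to $th$. There are $\les P^3$ pairs and $\les th$ values of $j$, so the sum is $\les P^3A_k/(th)$. This proves \eqref{psi}.

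\emph{Step 2: the overlap of the slabs.} Let $O(y)=\sum_k\mathbf 1_{S_k}(y)$. We claim that, for every primitive $k_0$ of size $h$ and every $j\in\ZZ$,
\begin{equation}\label{overlap}
\sum_{y\cdot k_0=j}O(y)\lea\frac Qh\Big(Nh^2t+\frac{N^2}h\Big).
\end{equation}
Each primitive $k'$ of size $h$ has $\les Q/h$ multiples among the vectors $k$. Two points of the plane $y\cdot k_0=j$ which lie in the slab of one such multiple differ by an element of
\[
C(k')=\{x\in\Xi(k_0):\ |x|\le N',\ |x\cdot k'|\le Cth\},
\]
where $N'\lea N$ is fixed. It suffices to show that $\sum_{k'}\#C(k')\lea Nh^2t+N^2/h$. The vectors $k'=\pm k_0$ contribute $\lea N^2/h$. For the others, let $\theta$ be the angle between $k'$ and $k_0$.

If $C(k')$ is not collinear, then $\#C(k')\lea Nt/(h\sin\theta)$. Now $h\sin\theta$ is comparable to the distance from $k'$ to $\RR k_0$. This distance is $\gtrsim1/h$, and for $R\ge1$ it is at most $R$ for $\les hR^2$ vectors $k'$. Hence $\sum_{k'}1/\sin\theta\les h^3$, and these $k'$ contribute $\lea Nh^2t$.

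Now consider the collinear sets. Those with $\#C(k')\les Nt/h$ contribute $\les Nh^2t$. This includes the case $C(k')=\{0\}$. For the others let $\#C(k')\sim J$, where $J$ is dyadic and $Nt/h\les J\lea N$. Then there is a primitive $x\in\Xi(k_0)$ with $|x|\lea N/J$ and $|x\cdot k'|\les th/J$. For a given $x$, the last inequality has $\les h^2(1+th/(J|x|))$ solutions $k'$. By \eqref{disc}, the contribution of this value of $J$ is at most a constant times
\[
\sum_x\Big(h^2J+\frac{th^3}{|x|}\Big)\lea h^2\Big(J+\frac{N^2}{Jh}\Big)+th^3\Big(1+\frac N{Jh}\Big)\lea Nh^2t .
\]
This proves \eqref{overlap}.

\emph{Step 3: conclusion.} By the Cauchy--Schwarz inequality in $k$, followed by \eqref{psi} and \eqref{overlap}, the squared $\ell^2$-norm of our piece is at most
\begin{align*}
\sum_k\sum_j\psi_k(j)^2\sum_{y\cdot k_0=j}O(y)&\lea\frac Pt\Big(P+\frac{P^2}h\Big)\frac Qh\Big(Nh^2t+\frac{N^2}h\Big)\sum_kA_k\\
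&\les P^2Q^2\Big(N+\frac{N^2}{tQh^2}+\frac{N^2P}{tQh^3}\Big)\sum_kA_k .
\end{align*}
Since $tQ/P\ge\max(t,Q)$, the last bracket is $\les N^{1+\de}$ by \eqref{nonempty}. Finally, $P^2Q^2\sum_kA_k\les\|\br n\alpha\|_{\ell^2}^2\|\br n\alpha'\|_{\ell^2}^2$.
\end{proof}

\section{Notations}

\begin{itemize}
\item $H^w$, $\|\cdot\|_{s,R}$: the weighted space and the truncated norms of Theorems \ref{thm:main} and \ref{thm:energy}.
\item $\cT$, $\beta$, $g=(A,B)$: the operator, the coupling and the unknown of the resonant model \eqref{model}.
\item $\Gamma_q$, $H$: the planar Gaussians and the Hamiltonian of the toy model \eqref{toy}.
\item $\Phi_Ng$, $N$, $\eta$: the packet, its frequency and its size in $H^1$.
\item $K\ll L_0\ll L\ll N$: the intermediate scales.
\item $G$: the set of nonresonant modes, defined in \eqref{G}.
\item $v^0$, $v$: the evolving packet and its corrected version.
\item $b$, $\zeta$, $Y$: the low modes, the error and the quantity which controls it.
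\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BGL} D. Bambusi, M. Guardia, B. Langella, Growth of Sobolev norm for NLS with a multiplicative potential, arXiv:2612.26677.

\bibitem{B93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, \emph{Geom. Funct. Anal.} 3 (1993).

\bibitem{B00} J. Bourgain, Problems in Hamiltonian PDE's, \emph{Geom. Funct. Anal.}, Special Volume, Part I (2000).

\bibitem{BD} J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015).

\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani, J. Shatah, Effective dynamics of the nonlinear Schr\"odinger equation on large domains, \emph{Comm. Pure Appl. Math.} 71 (2018).

\bibitem{C1} X. Chen, Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus, arXiv:2611.24906.

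\bibitem{C2} X. Chen, A note on the sharp growth of Sobolev norms for the defocusing cubic NLS on the square torus, arXiv:2612.24938.

\bibitem{Imethod} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, \emph{Math. Res. Lett.} 9 (2002).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010).

\bibitem{FGH} E. Faou, P. Germain, Z. Hani, The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation, \emph{J. Amer. Math. Soc.} 29 (2016).

\bibitem{FR} E. Faou, P. Rapha\"el, On weakly turbulent solutions to the perturbed linear harmonic oscillator, arXiv:2006.08206.

\bibitem{FKT} J. Feldman, H. Kn\"orrer, E. Trubowitz, The perturbatively stable spectrum of a periodic Schr\"odinger operator, \emph{Invent. Math.} 100 (1990).

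\bibitem{GG} P. G\'erard, S. Grellier, The cubic Szeg\H{o} equation and Hankel operators, \emph{Ast\'erisque} 389 (2017).

\bibitem{GHT} P. Germain, Z. Hani, L. Thomann, On the continuous resonant equation for NLS I. Deterministic analysis, \emph{J. Math. Pures Appl.} 105 (2016).

\bibitem{GHHMP} M. Guardia, Z. Hani, E. Haus, A. Maspero, M. Procesi, Strong nonlinear instability and growth of Sobolev norms near quasiperiodic finite gap tori for the 2D cubic NLS equation, \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{GK} M. Guardia, V. Kaloshin, Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 17 (2015); erratum, 19 (2017).

\bibitem{H} Z. Hani, Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 211 (2014).

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov, N. Visciglia, Modified scattering for the cubic Schr\"odinger equation on product spaces and applications, \emph{Forum Math. Pi} 3 (2015).

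\bibitem{KV} R. Killip, M. Vi\c{s}an, Scale invariant Strichartz estimates on tori and applications, \emph{Math. Res. Lett.} 23 (2016).

\bibitem{ST} V. Schwinte, L. Thomann, Growth of Sobolev norms for coupled lowest Landau level equations, \emph{Pure Appl. Anal.} 3 (2021).

\bibitem{W} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985).

\end{thebibliography}

\end{document}
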